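\documentclass[letterpaper]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cD}{\overline{D}}

\begin{document}

\title{Universal Taylor series and conformal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner showed that a conformal change of variable can destroy the
universality of a Taylor series. We construct a universal function on a slit
plane that loses this property under every non-affine conformal mapping, from
any domain whatever, and prove that no such function exists on a domain
contained in a half-plane. We also show, for arbitrary simply connected
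domains, that affine bijections are the only holomorphic mappings that
preserve universality, and that Gardiner's theorem on angular boundary
behaviour remains valid.
\end{abstract}

\section{Introduction}

Throughout, $\Omega$ and $\Omega_0$ are simply connected domains other than
$\C$, and conformal mappings are bijective. A compact set
$K\subset\C\setminus\Omega$ is \textit{admissible} for $\Omega$ if
$\C\setminus K$ is connected. Let $f$ be holomorphic on $\Omega$ and let
$\xi\in\Omega$. The Taylor series of $f$ about $\xi$ is \textit{universal} if,
whenever $K$ is admissible, every function continuous on $K$ and holomorphic on
$K^\circ$ is the uniform limit on $K$ of a subsequence of its partial sums.
Nestoridis \cite{Ne96}, \cite{Ne97} proved that such functions $f$ exist, and
indeed are generic. The property does not depend on $\xi$ (see \cite{MN},
\cite{MVY}), so we denote the class of these functions by $\U(\Omega)$.

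Affine changes of variable $z\mapsto az+b$ commute with the formation of
partial sums, and so preserve universality. Gardiner \cite[Theorem 1]{G14}
discovered that conformal mappings need not do so. He found a universal
function on a strip whose universality is destroyed by all conformal mappings
from the unit disc $\D$, and by certain automorphisms of the strip. Charpentier,
Manolaki and Maronikolakis \cite{CMM}, who settled the corresponding question
for Abel universal functions, describe this as the only known result of its
kind for Taylor series, and record the case of automorphisms of $\D$ as open.

Let us call $f\in\U(\Omega)$ \textit{rigid} if $f\circ F\notin\U(\Omega_0)$ for
every domain $\Omega_0$ and every non-affine conformal mapping
$F:\Omega_0\to\Omega$. This is the strongest possible failure of conformal
invariance.

\begin{problem}\label{P1}
Do rigid functions exist? Which mappings preserve the whole class of universal
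functions?
\end{problem}

Gardiner \cite[Theorem 2]{G14} also proved that, if $f\in\U(\D)$, then almost
every point $\zeta$ of the unit circle $\T$ is a \textit{Plessner point} of
$f$; that is, $f$ maps each truncated Stolz angle at $\zeta$ onto a dense
subset of $\C$. Gardiner and Manolaki \cite{GM} extended this to the part of
the boundary of a domain that lies on the circle of convergence. For general
simply connected domains, strong unboundedness near each boundary point was
established in \cite{G13}. Since universality is not conformally invariant,
the result for the disc cannot simply be transplanted.

\begin{problem}\label{P2}
Does the theorem on Plessner points hold for every simply connected domain?
\end{problem}

Our main result concerns the slit plane $\Sigma=\C\setminus[1,\infty)$.

\begin{theorem}\label{rigid}
There is a function $f\in\U(\Sigma)$ such that, for every domain $\Omega_0$ and
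every conformal mapping $F:\Omega_0\to\Sigma$,
\[
f\circ F\in\U(\Omega_0)\quad\text{if and only if}\quad F\text{ is affine.}
\]
\end{theorem}

The next result shows that neither a strip nor a disc could be used here. For a
disc or half-plane $\Pi$ containing $0$, let $X(\Pi)$ be the space of univalent
functions $G$ on $\Pi$ with $G(0)=0$, under local uniform convergence. It is
locally compact and metrizable, hence a Baire space, and its affine members
form a nowhere dense set.

\begin{theorem}\label{generic}
Suppose that $\Omega$ lies in a half-plane and $0\in\Omega$. Then there is a
disc or half-plane $\Pi\supset\Omega$ such that, for every $f\in\U(\Omega)$,
the set
\[
\{G\in X(\Pi):f\circ G^{-1}\in\U(G(\Omega))\}
\]
is residual in $X(\Pi)$. In particular, no member of $\U(\Omega)$ is rigid.
When $\Omega=\D$ we may take $\Pi=\D$.
\end{theorem}

We do not know a characterization of the domains that carry rigid functions.
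However, if $f$ is allowed to depend on $F$, then no restriction on the domains
is needed, and $F$ need not even be conformal.

\begin{theorem}\label{all}
Let $F:\Omega_0\to\Omega$ be holomorphic. Then $f\circ F\in\U(\Omega_0)$ for
all $f\in\U(\Omega)$ if and only if $F$ is affine and $F(\Omega_0)=\Omega$.
\end{theorem}

This completes the answer to Problem \ref{P1}. Problem \ref{P2} has a positive
answer, with no assumption on the boundary.

\begin{theorem}\label{ples}
If $f\in\U(\Omega)$ and $\tau:\D\to\Omega$ is conformal, then almost every
point of $\T$ is a Plessner point of $f\circ\tau$.
\end{theorem}

Theorems \ref{rigid} and \ref{ples} have a common source. A conformal change of
variable does not preserve polynomials, but it does preserve their valence, and
valence alone suffices to carry rapid approximation from the interior to the
boundary. We call a meromorphic function \textit{$n$-valent} if it is constant
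or takes no value more than $n$ times. We write $h^*$ for the radial limit
function of $h$, $D(z,r)$ for an open disc, $\|\cdot\|_K$ for the supremum norm
on $K$, and
\[
\chi(a,b)=\frac{|a-b|}{\sqrt{1+|a|^2}\sqrt{1+|b|^2}}
\]
for the chordal metric, extended to $\infty$ by continuity.

\begin{theorem}\label{key}
Let $(n_j)$ be a sequence of positive integers, and let $h_j,k_j$ be
meromorphic on $\D$, where $h_j$ is $n_j$-valent. Suppose that either\newline
(a) $k_j$ is also $n_j$-valent for each $j$, or\newline
(b) all the $k_j$ equal one bounded holomorphic function $k$.\newline
If $\|\chi(h_j,k_j)\|_{\cD(0,\rho)}^{1/n_j}\to0$ for some $\rho\in(0,1)$, then
$h_j^*$ and $k_j^*$ exist almost everywhere and $\chi(h_j^*,k_j^*)\to0$ in
measure on $\T$.
\end{theorem}

The function in Theorem \ref{rigid} will be one that admits faster than
geometric approximation by rational functions of all large degrees. (This class
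was introduced by Gonchar \cite{Go} in connection with single-valuedness.) A
rational function has the same values on the two sides of the slit. Theorem
\ref{key} will force the same to be true of any coordinate in which $f$ is
universal.

Theorem \ref{key} is proved in Section 2, Theorem \ref{rigid} in Section 3, and
the other results in Section 4.

\section{Proof of Theorem \protect\ref{key}}

We combine an estimate for Green potentials with the classical length-area
method. For $h$ meromorphic on $\D$ let $h^\#=|h'|/(1+|h|^2)$ and
\[
U_h(z)=\frac1\pi\int_\D\log\left|\frac{1-\overline wz}{z-w}\right|
h^\#(w)^2\,dA(w),
\]
where $dA$ denotes area measure. Suppose that $h$ is $n$-valent. Then
$\int_\D(h^\#)^2dA\le\pi n$. The mean value of the above kernel over
$\{|z|=r\}$ is at most $\log(1/r)$, so
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}U_h(re^{i\theta})\,d\theta\le n\log\frac1r
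\qquad(0<r<1).
\end{equation}
Also, by the Cauchy--Schwarz inequality,
\[
\int_0^{2\pi}\left(\int_r^1h^\#(se^{i\theta})\,ds\right)^2d\theta
\le\log\frac1r\int_\D(h^\#)^2dA .
\]
Hence $h^*$ exists almost everywhere in the extended plane, and
\begin{equation}\label{rad}
\int_0^{2\pi}\chi\bigl(h(re^{i\theta}),h^*(e^{i\theta})\bigr)^2d\theta
\le\pi n\log\frac1r .
\end{equation}

After discarding finitely many $j$, we can choose $m_j>0$ such that
$m_j/n_j\to\infty$ and $\chi(h_j,k_j)\le e^{-m_j}$ on $\cD(0,\rho)$. Define
$r_j$ by $\log(1/r_j)=(m_jn_j)^{-1/2}$. Then
\[
r_j\to1,\qquad n_j\log(1/r_j)\to0,\qquad m_j\log(1/r_j)\to\infty .
\]
By (\ref{mean}) and (\ref{rad}),
\begin{equation}\label{meas}
U_{h_j}(r_j\zeta)\to0\quad\text{and}\quad
\chi\bigl(h_j(r_j\zeta),h_j^*(\zeta)\bigr)\to0\quad\text{in measure on }\T .
\end{equation}
In case (a) the same holds for $k_j$. It also holds in case (b). Indeed, $U_k$
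is then the potential in the Riesz decomposition of the bounded subharmonic
function $\frac12\log(1+|k|^2)$, so its circular means tend to $0$, and $k$ has
radial limits almost everywhere by Fatou's theorem.

Now let
\[
v_j=\log\chi(h_j,k_j)-U_{h_j}-U_{k_j}.
\]
Locally we can write $h_j=a/b$ and $k_j=c/d$, each as a quotient of holomorphic
functions without common zeros. Then
\[
\log\chi(h_j,k_j)=\log|ad-bc|-\tfrac12\log(|a|^2+|b|^2)
-\tfrac12\log(|c|^2+|d|^2).
\]
The Laplacian of $\frac12\log(|a|^2+|b|^2)$ is $2(h_j^\#)^2$, that of $U_{h_j}$
is $-2(h_j^\#)^2$, and similarly for $k_j$. Thus $v_j$ differs locally from
$\log|ad-bc|$ by a harmonic function, and so is subharmonic or identically
$-\infty$ on $\D$. Further, $v_j\le0$ on $\D$ and $v_j\le-m_j$ on
$\cD(0,\rho)$. The maximum principle on $\{\rho<|z|<1\}$ gives, for large $j$,
\[
\log\chi\bigl(h_j(r_j\zeta),k_j(r_j\zeta)\bigr)\le
U_{h_j}(r_j\zeta)+U_{k_j}(r_j\zeta)-\frac{m_j\log(1/r_j)}{\log(1/\rho)}
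\qquad(\zeta\in\T).
\]
The right-hand side tends to $-\infty$ in measure. The theorem now follows from
(\ref{meas}), its analogue for $k_j$, and the triangle inequality.

\section{Proof of Theorem \protect\ref{rigid}}

We write $S_ng$ for the $n$th Taylor polynomial of $g$ about $0$. By Cauchy's
estimates, $(\|S_ng\|_L^{1/n})$ is bounded for every compact set $L\subset\C$.
We will also use the following consequence of the two-constants theorem.

\begin{quote}
(P) Let $(u_j)$ be a sequence of holomorphic functions on a domain $V$ such
that $(\|u_j\|_L^{1/n_j})$ is bounded for each compact $L\subset V$. If
$\|u_j\|_L^{1/n_j}\to0$ for some closed disc $L\subset V$, then this holds for
every compact $L\subset V$.
\end{quote}

The next two lemmas are essentially known. The second expresses the fact that
universal series have Ostrowski gaps, which is due to Gehlen, Luh and M\"uller
\cite{GLM} and, in general, to M\"uller, Vlachou and Yavrian \cite{MVY} (see
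also \cite{MY}). We include proofs of the forms that we need.

\begin{lemma}\label{adm}
(i) There is an increasing sequence of admissible sets whose union contains all
of $\partial\Omega$, apart from at most one point.\newline
(ii) There is a countable family of admissible sets such that every admissible
set lies in one of them.\newline
(iii) If $K$ is admissible and $R,\eta>0$, then there is an admissible set
$K'\supset K$ such that $\|Q\|_{\cD(0,R)}\le e^{\eta m}\|Q\|_{K'}$ for all $m$
and all polynomials $Q$ of degree at most $m$.
\end{lemma}

\begin{proof}
(i) If $\Omega$ is unbounded, use the sets $\cD(0,n)\setminus\Omega$. Otherwise
choose $b\in\partial\Omega$ of maximum modulus, and use
$\cD(0,|b|)\setminus(\Omega\cup D(b,1/n))$.

(ii) Use the sets $\cD(0,n)\setminus(\Omega\cup V)$, where $V$ is the open
$1/k$-neighbourhood of a polygonal path with rational vertices that joins
$\Omega$ to $\C\setminus\cD(0,n)$.

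(iii) If $\Omega$ is unbounded, let $K'=\cD(0,t)\setminus\Omega$. Otherwise let
$K'=K\cup[t_0,t]$, where $K\cup\overline\Omega\subset D(0,t_0)$. For large $t$
the set $K'$ is admissible, contains $K$, and contains a continuum
$C\subset\cD(0,t)$ joining a fixed point to $\partial D(0,t)$. The capacity of
$C$ is at least $t/8$, so its Green function with pole at $\infty$ is at most
$\log16$ on $\cD(0,t)$. By Beurling's projection theorem this Green function
tends to $0$ uniformly on $\cD(0,R)$ as $t\to\infty$. It remains to apply
Bernstein's lemma \cite[Theorem 5.5.7]{Ran}.
\end{proof}

\begin{lemma}\label{gap}
Let $0\in\Omega$ and $f\in\U(\Omega)$, and let $g$ be holomorphic near an
admissible set $K$. Then there are integers $n_j\to\infty$ such that
$S_{n_j}f\to g$ uniformly on $K$ and $\|f-S_{n_j}f\|_L^{1/n_j}\to0$ for every
compact set $L\subset\Omega$.
\end{lemma}

\begin{proof}
Choose $\rho,t>0$ with $\cD(0,2\rho)\subset\Omega$ and
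$K\cup\cD(0,\rho)\subset\cD(0,t)$. Given $j$, let $g_j$ be a polynomial with
$\|g_j-g\|_K<1/j$, and let $K'$ be given by Lemma \ref{adm}(iii) with $R=e^jt$
and $\eta=1/j$. There are arbitrarily large $N$ with
$\|S_Nf-g_j\|_{K'}<1/j$. We fix one for which $N\ge j^2$ and
$\|g_j\|_{K'}+1\le e^{N/j}$, and put $n_j=\lceil N/j\rceil$. Then
$|S_Nf|\le e^{2n_j}$ on $\cD(0,e^jt)$, and Cauchy's estimates give
\[
\|S_Nf-S_{n_j}f\|_{\cD(0,t)}\le e^{(2-j)n_j},\qquad
\|f-S_Nf\|_{\cD(0,\rho)}\le2^{-j(n_j-1)}\|f\|_{\cD(0,2\rho)} .
\]
This proves the lemma for $L=\cD(0,\rho)$, and (P) yields the general case.
\end{proof}

Let $\Delta=\cD(0,1/2)$. We say that a rational function is \textit{of type
$a$} if it has the form $p+s$, where $p$ is a polynomial (its
\textit{polynomial part}) and $s$ is a polynomial in $1/(z-a)$ with no constant
term. We allow $s=0$. It is essential that the next result concerns all large
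$n$, and not just a subsequence.

\begin{proposition}\label{rat}
There exist $f\in\U(\Sigma)$ and, for every large $n$, a rational function
$R_n$ of degree at most $n$ and of some type $a_n\ge1$, with polynomial part
$p_n$, such that
\[
\|f-R_n\|_\Delta^{1/n}\to0\quad\text{and}\quad\|f-p_n\|_\Delta\to0 .
\]
\end{proposition}

\begin{proof}
We will repeatedly sweep a pole along the slit, as in Runge's method, and
correct the function behind it by incomplete Bernstein polynomials
(cf.\ Lorentz \cite{Lo}). Let $(g_i)$ list the polynomials with coefficients in
$\mathbb{Q}+i\mathbb{Q}$, each infinitely often. The compact sets
\[
L_i=\{z:|z|\le i,\ \mathrm{dist}(z,[1,\infty))\ge1/(2i)\}\qquad(i\ge1)
\]
contain $\Delta$ and exhaust $\Sigma$. Starting from $r_0=0$, we construct
rational functions $r_1,r_2,\ldots$ in stages. Each stage has finitely many
steps, and begins and ends with a polynomial.

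In stage $i$ we put $\varepsilon=2^{-i}$ and $\delta=\varepsilon^3/(128i)$. Each
step involves an integer $n$ that may be taken as large as we please. It
produces a function of degree at most $2n$ that differs from its predecessor by
at most $\varepsilon^n$ on $L_i$.

Suppose that the current function $r=p+s$ is of type $a\ge1$ and that
\begin{equation}\label{inv}
|r-g_i|<\varepsilon\quad\text{on }[1,a-\delta].
\end{equation}
At the start of the stage this holds with $a=1$, the interval being empty. Let
$a'=a+\delta$ and $\zeta=\delta/(a'-z)$. Then $|\zeta|\le\varepsilon^3/64$ on
$L_i$. Points of $[1,a]$ correspond to values $\zeta\in(0,1]$, and those for
which $\zeta\le1/2$ form the interval $[1,a-\delta]$.

\textit{Step A.} As a function of $\zeta$, $s$ is holomorphic on
$\{|\zeta|<1\}$ and vanishes at $0$. We replace it by its Taylor polynomial of
degree $n$ in $\zeta$. As $n\to\infty$ the error tends to $0$ uniformly on
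$[1,a-\delta]$, and is $O((\varepsilon^3/32)^n)$ on $L_i$. For large $n$ we thus
obtain a function $\widetilde r$, of type $a'$, that still satisfies
(\ref{inv}).

\textit{Step B.} Let $\lambda:[0,1]\to[0,1]$ be continuous, with $\lambda=0$ on
$[0,1/3]$ and $\lambda=1$ on $[1/2,1]$. The function
\[
\psi(\zeta)=\lambda(\zeta)\,(g_i-\widetilde r)(a'-\delta/\zeta),
\qquad\psi(0)=0,
\]
is continuous on $[0,1]$, and on $[1,a]$ we have
$|\widetilde r+\psi(\zeta)-g_i|=(1-\lambda(\zeta))|\widetilde r-g_i|<\varepsilon$.
The Bernstein polynomials
\[
B_n(\zeta)=\sum_{n/3<l\le n}\psi(l/n)\binom nl\zeta^l(1-\zeta)^{n-l}
\]
converge to $\psi$ uniformly on $[0,1]$. If $z\in L_i$, then $|1-\zeta|\le2$,
and so
\[
|B_n(\zeta)|\le\|\psi\|_{[0,1]}\,3^n|\zeta|^{n/3}
\le\|\psi\|_{[0,1]}(3\varepsilon/4)^n .
\]
We take $\widetilde r+B_n(\zeta)$, with $n$ large, as the next function. It is
of type $a'$, has polynomial part $p$, and satisfies (\ref{inv}) with $a'$ in
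place of $a$.

We repeat Steps A and B until $a\ge4i/\varepsilon$, and then finish the stage as
follows.

\textit{Step C.} We replace the current function $r$ by $S_nr$. The error on
$\cD(0,i)$ is $O((\varepsilon/2)^n)$, so for large $n$ this polynomial is within
$\varepsilon$ of $g_i$ on $[1,i]$.

Let $r_k$ be the function produced by the $k$th step overall, let $i(k)$ be its
stage, and let $\nu_k$ be the integer $n$ used. We arrange that $(\nu_k)$ is
strictly increasing and that, whenever $r_k$ is the last function of stage $i$,
\begin{equation}\label{next}
(\nu_k+1)(2i)^{\nu_k}2^{1-\nu_{k+1}}\le2^{-i}.
\end{equation}
Since $|r_k-r_{k-1}|\le2^{-i(k)\nu_k}$ on $L_{i(k)}$, the sequence $(r_k)$
converges locally uniformly on $\Sigma$ to a holomorphic function $f$, and
\begin{equation}\label{tail}
\|f-r_k\|_\Delta\le2^{1-i(k+1)\nu_{k+1}}.
\end{equation}
If $r_k$ ends stage $i$, then it is a polynomial of degree at most $\nu_k$. By
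(\ref{next}), (\ref{tail}) and Cauchy's estimates,
$|S_{\nu_k}f-r_k|\le2^{-i}$ on $\cD(0,i)$. Hence $|S_{\nu_k}f-g_i|\le2^{1-i}$ on
$[1,i]$, and so $f\in\U(\Sigma)$.

Finally, let $R_n=r_k$ when $2\nu_k\le n<2\nu_{k+1}$. Then $\deg R_n\le n$, and
(\ref{tail}) gives $\|f-R_n\|_\Delta\le2^{1-i(k+1)n/2}$. The polynomial part of
$r_k$ is the function that ended the most recently completed stage, so
$p_n\to f$ uniformly on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $f$ be as in Proposition \ref{rat}, and suppose that $F:\Omega_0\to\Sigma$
is conformal and $f\circ F\in\U(\Omega_0)$. After translating $\Omega_0$ we may
assume that $F(0)=0$. We must show that $G=F^{-1}$ is affine. The function
$\phi(z)=4z/(1+z)^2$ maps $\D$ conformally onto $\Sigma$, and
$\phi(\zeta)=\phi(\overline\zeta)$ on $\T$. Let $\tau=G\circ\phi$. Being
univalent, $\tau$ belongs to $H^p$ for $p<1/2$. Thus $\tau^*$ exists and lies in
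$\partial\Omega_0$ almost everywhere, and it takes each value only on a null
set.

We first show that $G$ is a M\"obius transformation. Let $K$ be admissible for
$\Omega_0$. By Lemma \ref{gap}, applied to $f\circ F$, there are polynomials
$Q_j$, of degree at most $n_j\to\infty$, such that $Q_j(z)\to z$ on $K$ and
$\|Q_j\circ G-f\|_\Delta^{1/n_j}\to0$. Hence
\begin{equation}\label{close}
\|Q_j\circ G-R_{n_j}\|_\Delta^{1/n_j}\to0 .
\end{equation}
The functions $h_j=Q_j\circ\tau$ and $k_j=R_{n_j}\circ\phi$ are $n_j$-valent, so
(\ref{close}) and Theorem \ref{key} show that $\chi(h_j^*,k_j^*)\to0$ in
measure. Since $k_j^*(\zeta)=k_j^*(\overline\zeta)$, it follows that
\[
\chi\bigl(Q_j(\tau^*(\zeta)),Q_j(\tau^*(\overline\zeta))\bigr)\to0
\quad\text{in measure on }\T .
\]
Therefore $\tau^*(\zeta)=\tau^*(\overline\zeta)$ for almost every $\zeta$ such
that both these values belong to $K$. By Lemma \ref{adm}(i) this equality holds
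almost everywhere on $\T$.

The function $z/\tau(z)$ is bounded and holomorphic on $\D$, by univalence.
Thus the Fourier coefficients of $1/\tau^*$ of index less than $-1$ vanish. By
the symmetry just proved, the coefficients of index $l$ and $-l$ are equal.
Hence $1/\tau(z)=c(z+1/z)+c'$ with $c\ne0$. Since $4/\phi(z)=z+1/z+2$, we
obtain
\[
G(z)=\frac z{\alpha+\beta z},\qquad\text{where }\alpha\ne0 .
\]

Now suppose that $\beta\ne0$, so that $G$ has a pole $z_0\in\C\setminus\{0\}$
and is finite at $\infty$. We fix one sequence $(Q_j)$ satisfying
(\ref{close}). Passing to a subsequence, we can choose
$t\in\{|z_0|+1,|z_0|+3\}$ such that $|a_{n_j}-t|\ge1$ for all $j$. The function
\[
(1-z/z_0)^{n_j}(1-z/a_{n_j})^{n_j}\bigl(Q_j(G(z))-R_{n_j}(z)\bigr)
\]
is a polynomial of degree at most $3n_j$, so its norm on $\cD(0,t)$ is at most
$(2t)^{3n_j}$ times its norm on $\Delta$. Both $|1-z/z_0|$ and $|1-z/a_{n_j}|$
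are bounded above on $\Delta$, and are at least $1/(t+1)$ when $|z|=t$. Hence,
by (\ref{close}), $Q_j\circ G-R_{n_j}\to0$ uniformly on $\partial D(0,t)$.

We take Cauchy integrals over this circle and evaluate them on $\Delta$. That of
$Q_j\circ G$ is the constant $Q_j(G(\infty))$. That of $R_{n_j}$ is $p_{n_j}$
if $a_{n_j}<t$, and is $R_{n_j}$ if $a_{n_j}>t$, so it tends to $f$. Thus $f$ is
constant, which is impossible. Hence $\beta=0$, as required.
\end{proof}

\section{The remaining proofs}

\begin{proof}[Proof of Theorem \ref{ples}]
We may assume that $0\in\Omega$. If the assertion fails, then by Plessner's
theorem \cite[Theorem 6.13]{Pomm} the function $f\circ\tau$ has finite angular
limits on a set of positive measure. Privalov's sawtooth construction then
gives a Jordan domain $V\subset\D$, with rectifiable boundary, such that
$f\circ\tau$ is bounded on $V$ and $\partial V\cap\T$ has positive length. Let
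$\sigma:\D\to V$ be conformal, and let $\gamma=\tau\circ\sigma$. By the theorem
of F.\ and M.\ Riesz, $\sigma^*\in\T$ on a set of positive measure. Almost
everywhere on this set $\gamma^*\in\partial\Omega$. Since $\gamma$ is univalent,
$\gamma^*$ takes each value only on a null set. Thus Lemma \ref{adm}(i) provides
an admissible set $K$ such that $\{\gamma^*\in K\}$ has positive measure.

Let $c>\sup_\D|f\circ\gamma|$, and apply Lemma \ref{gap} with $g\equiv c$. The
functions $h_j=(S_{n_j}f)\circ\gamma$ and $k=f\circ\gamma$ satisfy the
hypotheses of Theorem \ref{key}(b), so $\chi(h_j^*,k^*)\to0$ in measure. This is
a contradiction, because $h_j^*\to c$ on $\{\gamma^*\in K\}$.
\end{proof}

For Theorem \ref{generic} we need a variant of Loewner's approximation by slit
mappings.

\begin{lemma}\label{slit}
Let $M>0$. The functions $\Gamma\in X(\D)$ that extend univalently to a
neighbourhood of $\overline\D$ and satisfy $|\Gamma(1)|>M$ are dense in
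$X(\D)$.
\end{lemma}

\begin{proof}
By dilation, it is enough to approximate a function $\Gamma\in X(\D)$ that is
univalent near $\overline\D$. Let $\gamma$ be a Jordan arc from $\Gamma(1)$ to
$\infty$ that otherwise avoids $\Gamma(\overline\D)$, and choose
$w\notin\gamma\cup\Gamma(\overline\D)$ with $|w|>M$. For small $t>0$ let
$\Gamma_t\in X(\D)$ map $\D$ onto the complement of
$\gamma\cup\{\Gamma(e^{i\theta}):t\le\theta\le2\pi\}$, with
$\Gamma_t'(0)/\Gamma'(0)>0$. Carath\'eodory's kernel theorem shows that
$\Gamma_t\to\Gamma$ as $t\to0$.

The self-map $\sigma_t=\Gamma_t^{-1}\circ\Gamma$ of $\D$ extends by reflection
to a univalent function on $\C\setminus\{e^{i\theta}:0\le\theta\le t\}$. By the
distortion theorem and Vitali's theorem, $\sigma_t(z)\to z$ locally uniformly on
$\C\setminus\{1\}$. Since $\sigma_t$ omits the point
$z_t=\Gamma_t^{-1}(w)\in\D$, Hurwitz's theorem shows that $z_t\to1$. The
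functions $z\mapsto\Gamma_t(z_tz)$ give the required approximation.
\end{proof}

We will also use the following standard facts (see Chapters 3 and 5 of
\cite{AIM}). If $\mu$ is measurable on $\C$ and $\|\mu\|_\infty<1$, then there
is a unique quasiconformal homeomorphism $\phi$ of $\C$, fixing $0$ and $1$,
with $\overline\partial\phi=\mu\,\partial\phi$. If $H$ is a smooth solution of
the same equation on an open set, then $H\circ\phi^{-1}$ is holomorphic.
Finally, $\phi$ and $\phi^{-1}$ tend locally uniformly to the identity as
$\|\mu\|_\infty\to0$.

\bigskip

\begin{proof}[Proof of Theorem \ref{generic}]
If $\Omega$ is unbounded, let $\Pi$ be a half-plane containing it and let
$b=\infty$. Otherwise choose $b\in\partial\Omega$ of maximum modulus and let
$\Pi=D(0,|b|)$. Let $T$ be the M\"obius transformation with $T(\Pi)=\D$,
$T(0)=0$ and $T(b)=1$.

Let $f\in\U(\Omega)$. For $R\in\mathbb{N}$ and a non-constant polynomial $g$,
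let $O(R,g)$ be the set of all $G\in X(\Pi)$ for which there exists $N\ge R$
with
\[
|S_N(f\circ G^{-1})-g|<1/R\quad\text{on }\cD(0,R)\setminus G(\Omega).
\]
This set is open. Indeed, the Taylor coefficients of $f\circ G^{-1}$ depend
continuously on $G$, and a compact subset of $G(\Omega)$ lies in
$\widetilde G(\Omega)$ for all $\widetilde G$ near $G$. If $G\in O(R,g)$ for all
$R$ and all such $g$ with coefficients in $\mathbb{Q}+i\mathbb{Q}$, then
$f\circ G^{-1}\in\U(G(\Omega))$, by Mergelyan's theorem. So it suffices to show
that $O(R,g)$ is dense. By Lemma \ref{slit} we need only approximate
$G_0=\Gamma\circ T$, where $\Gamma\in X(\D)$ is univalent near $\overline\D$ and
$|\Gamma(1)|>4R$.

Choose $\rho>1$ such that $\Gamma$ is univalent near $\cD(0,\rho)$ and
$|\Gamma|>4R$ on $\cD(0,\rho)\cap B$, where $B=D(1,2\rho-2)$. The set
$J=T^{-1}(\cD(0,\rho)\setminus B)$ is compact in $\C$. Its complement in the
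extended plane is connected and contains $b$, and so meets $\Omega$. Thus
$K=J\setminus\Omega$ is admissible. Let $P_j=S_{n_j}f$ be given by Lemma
\ref{gap}, with $P_j\to g\circ G_0$ uniformly on $K$. Put
\[
V=\Gamma(D(0,\rho))\cap D(0,4R),\qquad
e_j=P_j\circ G_0^{-1}-g\quad\text{on }V .
\]
Since $G_0^{-1}(V)\subset J$, the sequence $(\|e_j\|_V^{1/n_j})$ is bounded, and
$e_j\to0$ uniformly on $V\setminus G_0(\Omega)$.

Next choose $1<\rho_1<\rho_2<\rho$ such that $g'$ has no zeros on
$A=\Gamma(\{\rho_1\le|z|\le\rho_2\})$. Let $\theta:\C\to[0,1]$ be smooth, equal
to $1$ on $\Gamma(\cD(0,\rho_1))$ and equal to $0$ outside
$\Gamma(D(0,\rho_2))$. Then $H_j=g+\theta e_j$ defines a smooth function on
$D(0,4R)$ that is holomorphic off $A$. The set $A\cap\cD(0,3R)$ is a compact
subset of the open set $V\setminus\Gamma(\overline\D)$, so
$\overline\partial H_j\to0$ and $\partial H_j\to g'$ uniformly on it. For large
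$j$ we can therefore define $\mu_j=\overline\partial H_j/\partial H_j$ on
$A\cap D(0,3R)$ and $\mu_j=0$ elsewhere, and $\|\mu_j\|_\infty\to0$. Let
$\phi_j$ be the associated quasiconformal mapping, and let
\[
G_j=\phi_j\circ G_0,\qquad E_j=H_j\circ\phi_j^{-1}.
\]
Since $\mu_j=0$ on $G_0(\Pi)$, we have $G_j\in X(\Pi)$, and $G_j\to G_0$.

Choose $r\in(0,1)$ with $\cD(0,2r)\subset G_0(\Omega)$, and let
$L=G_0^{-1}(\cD(0,2r))$. Because $\phi_j^{-1}$ tends to the identity, the
following hold for large $j$:
\begin{itemize}
\item $E_j$ is holomorphic near $\cD(0,2R)$, and $|E_j|\le C^{n_j}$ there, where
$C$ is independent of $j$;
\item the supremum of $|E_j-g|$ over $\cD(0,R)\setminus G_j(\Omega)$ tends to
$0$;
\item $G_j^{-1}(\cD(0,r))\subset L$, and $E_j=P_j\circ G_j^{-1}$ on $\cD(0,r)$.
\end{itemize}
Let $N_j=ln_j$, where $l\in\mathbb{N}$ and $2^l>C$. By Cauchy's estimates, on
$\cD(0,R)$ we have
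\begin{align*}
|S_{N_j}(f\circ G_j^{-1})-E_j|
&\le|S_{N_j}(f\circ G_j^{-1}-E_j)|+|S_{N_j}E_j-E_j|\\
&\le(N_j+1)(R/r)^{N_j}\|f-P_j\|_L+C^{n_j}2^{-N_j}.
\end{align*}
This tends to $0$, since $\|f-P_j\|_L^{1/n_j}\to0$. Hence $G_j\in O(R,g)$ for
all large $j$.
\end{proof}

Most of the work for Theorem \ref{all} is contained in the next result.

\begin{proposition}\label{bad}
Let $F:\Omega_0\to\Omega$ be holomorphic, where $0\in\Omega_0$, $F(0)=0$ and
$F'(0)=1$. Suppose that either\newline
(a) the Taylor series of $F$ about $0$ has finite radius of convergence,
or\newline
(b) $F$ is entire, and there is a closed disc $B\subset\C\setminus\Omega_0$ such
that $F(B)$ meets both $\Omega$ and $\C\setminus\Omega$.\newline
Then there exist $f\in\U(\Omega)$ and a set $K_0$, admissible for $\Omega_0$,
such that $\|S_m(f\circ F)\|_{K_0}\ge1$ for all $m\ge2$. In particular,
$f\circ F\notin\U(\Omega_0)$.
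\end{proposition}

\begin{proof}
Let $\varphi:\Omega\to\D$ be conformal with $\varphi(0)=0$, and let
$L_i=\{|\varphi|\le i/(i+1)\}$. Fix $z_0\notin\Omega_0$ with
$|z_0\varphi'(0)|\ge10$. In case (a), let $R$ exceed the radius of convergence,
and let $K_0\supset\{z_0\}$ be given by Lemma \ref{adm}(iii) for $\Omega_0$,
with radius $2R$ and $\eta=1/5$. In case (b), let $K_0=B\cup\{z_0\}$.

Let $E=K\cup L_i$, where $K$ is admissible for $\Omega$. The complement of $E$
is connected. We claim that, given $N,d\in\mathbb{N}$, for all large $M$ there
are polynomials $q_1,q_2$ of degree at most $dM$, divisible by $z^{N+1}$, such
that
\begin{equation}\label{claim}
\max_{\nu=1,2}\|q_\nu\|_E\le2^{-N},\qquad
\max_{\nu=1,2}\|S_m(q_\nu\circ F)\|_{K_0}\ge M\quad(M<m\le dM).
\end{equation}

In case (a) there exists $s\in\{N+1,N+2\}$ such that the germ of the power $F^s$
at $0$ has no holomorphic extension to $D(0,R)$. (Otherwise
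$F=F^{N+2}/F^{N+1}$ would extend meromorphically, and without poles.) Let
$u(z)=\delta z^s$, where $\delta>0$ is so small that $\|u\|_E\le2^{-N-1}$. Put
$q_1=u$, $q_2=S_{dM}(u+u^3+u^5+\cdots)$ and $h=u\circ F$. The first part of
(\ref{claim}) is clear. Since $F(0)=0$, for $m\le dM$ the polynomials
$S_m(q_1\circ F)$ and $S_m(q_2\circ F)$ equal
\[
A_m=S_mh\quad\text{and}\quad B_m=S_m\bigl(h/(1-h^2)\bigr),
\]
respectively, and these do not depend on $M$. Suppose that both had norm less
than $m$ on $K_0$ for infinitely many $m$. For such $m$ they are bounded by
$me^{m/5}$ on $\cD(0,2R)$. The polynomial $(1-A_m^2)B_m-A_m$ is divisible by
$z^{m+1}$, so Schwarz's lemma gives
\[
|(1-A_m^2)B_m-A_m|\le3m^3e^{3m/5}2^{-m}<1\quad\text{on }D(0,R)
\]
when $m$ is large. These polynomials $A_m$ therefore omit $\pm1$ on $D(0,R)$. By
Montel's theorem a subsequence converges there to a holomorphic extension of the
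germ of $h$, contrary to the choice of $s$. This proves (\ref{claim}).

In case (b) the connected set $F(B)$ cannot lie in $E$, so there exists
$z_1\in B$ with $F(z_1)\notin E$. Runge's theorem gives a polynomial $Y$ with
$Y(0)=0$, $\|Y\|_E\le1/2$ and $|Y(F(z_1))|\ge2$. Let $q_1=q_2=Y^l$, where
$l=\lfloor\sqrt M\rfloor$, and let $C=\|Y\circ F\|_{\cD(0,2|z_1|)}$. If $M$ is
large and $m>M$, then
\[
|S_m(q_1\circ F)(z_1)|\ge2^l-C^l2^{-m}\ge M,
\]
and the other requirements of the claim also hold.

Now let $((K_i,g_i))_{i\ge1}$ list, each infinitely often, the pairs formed from
a set in the family of Lemma \ref{adm}(ii) for $\Omega$ and a polynomial with
coefficients in $\mathbb{Q}+i\mathbb{Q}$. Starting from $P_0=0$ and $N_0=1$, we
construct integers $N_i>N_{i-1}$ and polynomials $P_i$ of degree at most $N_i$.

Given $P_{i-1}$, write $N=N_{i-1}$ and $E=K_i\cup L_i$. Runge's theorem, applied
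to $z^{-N-1}(g_i-P_{i-1})$ near $K_i$ and to $0$ near $L_i$, yields a polynomial
$q_0$, divisible by $z^{N+1}$, such that
\[
\|q_0\|_{L_i}\le2^{-N},\qquad\|P_{i-1}+q_0-g_i\|_{K_i}\le2^{-N}.
\]
Applied to $\varphi/4$ near $L_i$ and to $0$ near $K_i$, it yields a polynomial
$W$ such that
\[
W(0)=0,\qquad|z_0W'(0)|\ge2,\qquad\|W\|_E\le1/2 .
\]
Let $d=\max\{2,\deg q_0,\deg W\}$, and choose $M>\max\{N,2d\}$ and $q_1,q_2$ as
in the claim. We put $N_i=dM$ and
\[
P_i=P_{i-1}+q_0+\lambda_1q_1+\lambda_2q_2+\sum_{m=N+1}^M\omega_mW^m,
\]
where the coefficients $\lambda_\nu,\omega_m\in\D$ are chosen so that
\begin{equation}\label{big}
\|S_m(P_i\circ F)\|_{K_0}\ge1\qquad(N<m\le N_i).
\end{equation}
To see that this is possible, choose them independently and uniformly at random
in $\D$. If $N<m\le M$, then $|S_m(W^m\circ F)(z_0)|=|z_0W'(0)|^m\ge2^m$.
Conditioning on all coefficients other than $\omega_m$, we see that the $m$th
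inequality in (\ref{big}) fails with probability at most $4^{-m}$. If
$M<m\le dM$, then (\ref{claim}) shows in the same way that it fails with
probability at most $M^{-2}$. The total is at most $1/3+d/M<1$.

Both $\|P_i-P_{i-1}\|_{L_i}$ and $\|P_i-g_i\|_{K_i}$ are at most
$2^{2-N_{i-1}}$. Thus $(P_i)$ converges locally uniformly on $\Omega$ to a
function $f$ with $S_{N_i}f=P_i$ for all $i$, and $f\in\U(\Omega)$ by
Mergelyan's theorem. Since $F(0)=0$, we have $S_m(f\circ F)=S_m(P_i\circ F)$
when $m\le N_i$, and the result follows from (\ref{big}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Affine bijections preserve universality. Conversely, suppose that
$f\circ F\in\U(\Omega_0)$ for all $f\in\U(\Omega)$. Then $F$ is not constant, so
after affine changes of variable we may assume that $0\in\Omega_0$, $F(0)=0$ and
$F'(0)=1$. By Proposition \ref{bad}(a), $F$ extends to an entire function. Let
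$V=\{z\in\C:F(z)\in\Omega\}$, and fix $f\in\U(\Omega)$.

We first note that $V\cap\partial\Omega_0=\emptyset$. If $z_1$ belonged to this
set, then Lemma \ref{gap} would provide Taylor polynomials $Q_j$ of $f\circ F$
with $Q_j(z_1)\to f(F(z_1))+1$. However, (P), applied to $Q_j-f\circ F$ on a
disc in $V$ centred at $z_1$, shows that $Q_j(z_1)\to f(F(z_1))$.

Next, $V=\Omega_0$. Otherwise, consider the largest open disc in $V$ centred at
a given point of $V\setminus\Omega_0$. It does not meet $\partial\Omega_0$, so
its closure $B$ is disjoint from $\Omega_0$. Since $B$ meets both $V$ and
$\C\setminus V$, this contradicts Proposition \ref{bad}(b).

Finally, suppose that $F$ is not affine. By Picard's theorem, or the fundamental
theorem of algebra, all but countably many values are taken by $F$ at two or
more non-critical points. Since $\partial\Omega$ is uncountable, there are
distinct non-critical points $z_1,z_2$ with $F(z_1)=F(z_2)\in\partial\Omega$.
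They lie outside $\Omega_0$. On some open disc $B_1$ centred at $z_1$ there is a
holomorphic function $\sigma$ with $\sigma(z_1)=z_2$ and $F\circ\sigma=F$. The
open set $F(B_1)$ meets $\Omega$, so $B_1$ contains a closed disc $B_2$ such that
$B_2\cup\sigma(B_2)\subset V=\Omega_0$. Let $Q_j=S_{n_j}(f\circ F)$ be given by
Lemma \ref{gap} with $K=\{z_1,z_2\}$ and $g(z)=z$. Since
$f\circ F\circ\sigma=f\circ F$ on $B_2$, we have
$\|Q_j-Q_j\circ\sigma\|_{B_2}^{1/n_j}\to0$. By (P), applied on $B_1$, it follows
that $Q_j(z_1)-Q_j(z_2)\to0$. Hence $z_1=z_2$, a contradiction.
\end{proof}

\end{document}
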